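\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vk}{\boldsymbol{k}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\one}{\boldsymbol{1}}

\begin{document}

\title{Relative commutators and coverings: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everaert and Van der Linden showed that the relative commutator of two ideals
of an $\Omega$-group vanishes exactly when the double extension they determine
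is central. We deduce this straight from the definition of a covering. The
proof uses neither double equivalence relations nor the theorem that double
central extensions are normal. It also applies to loops.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the main result of
Everaert and Van der Linden's article~\cite{EVdL}, which interprets Everaert's
\emph{relative commutator}~\cite{Ev} in categorical Galois theory. As in that
article, $\A$ is an arbitrary variety of $\Omega$-groups and $\B$ is an
arbitrary subvariety of~$\A$.

\subsection*{Central extensions in one and two dimensions}

Fr\"ohlich~\cite{Fr} and Lue~\cite{Lue} defined $\B$-central extensions by
means of the identities of $\B$, and Janelidze and Kelly~\cite{JK} recognised
them as the coverings for the reflection of $\A$ onto $\B$. Central extensions
are in turn reflective among all extensions. The coverings for this second
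reflection are the \emph{double central extensions}. They were studied by
Janelidze for groups~\cite{Jan}, by Gran and Rossi for Mal'tsev
varieties~\cite{GR}, and relative to a general~$\B$ by Everaert, Gran and Van
der Linden~\cite{EGVdL}.

\subsection*{The theorem and its known proof}

Two ideals $M$ and $N$ of an $\Omega$-group determine a double extension, and
\cite[Theorem~3.1]{EVdL} states that it is central if and only if
$[M,N]_{\B}=0$. The proof given there has three stages. Centrality is first
replaced by normality, using a general theorem on higher
extensions~\cite{EGVdL,EvHopf}. A $3\times 3$ diagram of kernel pairs then
turns normality into a pullback condition on the verbal ideal of the double
equivalence relation $R_M\square R_N$ \cite[Proposition~2.9]{EVdL}. Finally,
the quadruples in this relation are parametrised by five variables, and the
pullback condition is compared with the generators of the commutator. The
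sequel~\cite{EVdL2} builds on the same pullback condition.

\subsection*{A direct approach}

We dispense with the first two stages, and hence with the quadruples. The
vanishing of $[M,N]_{\B}$ says that $w(\vm)^{-1}w(\vm\vn)$ depends only on the
class of $\vn$ modulo $M$, for every identity $w=1$ of $\B$. This can be read
off in \emph{any} pullback which makes the double extension trivial: it
suffices to lift that class. Conversely, the same condition makes the kernel
pair trivial after one cancellation.

What we keep from the earlier proof is its standard background, namely
Fr\"ohlich's centralisation and the resulting criterion for triviality. We
include proofs of both. The idea of checking normality by comparing the two
projections on Fr\"ohlich's ideal is used for loops in \cite[Section~4]{EVdL},
and our lifting step is modelled on the familiar one-dimensional argument that
a covering of groups has a central kernel.

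\subsection*{Structure of the text}

Section~\ref{S-Commutator} expresses the vanishing of the commutator as a
single identity. Section~\ref{S-Extensions} recalls the Galois-theoretic
definitions. The theorem is proved in Section~\ref{S-Theorem}, and
Section~\ref{S-Loops} carries the argument over to loops.

\section{The relative commutator}\label{S-Commutator}

A \defn{variety of $\Omega$-groups}~\cite{Hig} is a variety of groups with
additional operations, in which $\{1\}$ is always a subalgebra. An
\defn{ideal} is the kernel of a homomorphism. Bold letters stand for finite
tuples; products, membership and congruences of tuples are understood entry by
entry. In a product algebra, $(\va,\va')$ is a tuple of pairs, so that
$w(\va,\va')=(w(\va),w(\va'))$ for any term $w$.

Let $W$ be the set of terms $w$ for which $w=1$ is an identity of $\B$. For $A$
in~$\A$, the set
\[
[A]_{\B}=\{w(\va)\mid w\in W,\ \va\in A\}
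\]
is an ideal: if $F$ is the free algebra on the set $A$, it is the image under
$F\to A$ of the kernel of the reflection of $F$ into $\B$.

\begin{definition}[\cite{Ev}, in the form given in \cite{EVdL}]
For ideals $M$ and $N$ of an algebra in $\A$, the \defn{relative commutator}
$[M,N]_{\B}$ is the smallest ideal of their join $M\cdot N$ containing
\[
w(\vm\vn)\,w(\vn)^{-1}\,w(\vm)^{-1}\,w(\vp)
\]
for all $w\in W$, $\vm\in M$, $\vn\in N$ and $\vp\in M\cap N$.
\end{definition}

Since $w(\one)=1$, the commutator is zero precisely when
$w(\vm\vn)=w(\vm)w(\vn)$ and $w(\vp)=1$ always hold. These two identities
combine into one:
\begin{equation}\label{Key}
w(\vm\vn')=w(\vm)\,w(\vn)\qquad\text{whenever $\vn\equiv\vn'\pmod M$,}
\tag{$*$}
\end{equation}
where $w\in W$, $\vm\in M$ and $\vn$, $\vn'\in N$. Indeed, both are special
cases of~\eqref{Key}. Conversely, if they hold then writing $\vn'=\vp\vn$ with
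$\vp\in M\cap N$ gives $w(\vn')=w(\vp)w(\vn)=w(\vn)$, and \eqref{Key} follows.

\section{Double central extensions}\label{S-Extensions}

The material of this section is known~\cite{Fr,EGVdL,EvHopf}. We present it in
terms of ideals.

\subsection{Extensions as pairs}

An \defn{extension} is a surjective homomorphism. We identify it with the pair
$(A,K)$ formed by its domain and its kernel. A commutative square between
extensions then becomes a morphism $f\colon(A,K)\to(A',K')$, that is, a
homomorphism $f\colon A\to A'$ with $f(K)\subseteq K'$.

Such a square is a \defn{double extension} when its sides and the comparison
map $A\to A/K\times_{A'/K'}A'$ are surjective. The last condition says that
$f$ maps each coset $aK$ onto $f(a)K'$. So $f$ is a double extension exactly
when
\[
f(A)=A'\qquad\text{and}\qquad f(K)=K'.
\]
The pullback of $f$ along a morphism $(E,H)\to(A',K')$ is the first projection
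\[
\bigl(P,\;P\cap(H\times K)\bigr)\to(E,H),\qquad P=E\times_{A'}A,
\]
and it is a double extension if $f$ is.

\subsection{Centralisation}\label{Centralisation}

An extension $(A,K)$ is \defn{central} when the set
\[
L(A,K)=\{w(\va)^{-1}w(\va\vk)\mid w\in W,\ \va\in A,\ \vk\in K\}\subseteq K
\]
is $\{1\}$. This is Fr\"ohlich's definition; by \cite[Theorem~5.2]{JK}, these
extensions are exactly the coverings for the reflection of $\A$ onto $\B$.

The set $L=L(A,K)$ is an ideal of $A$, Fr\"ohlich's $V_1$. To see this, let
$S\subseteq A\times A$ be congruence modulo $K$. The ideal $[S]_{\B}$ consists
of the pairs $(w(\va),w(\va\vk))$. Dividing such a pair on the left by
$(w(\va),w(\va))\in[S]_{\B}$ shows that
\begin{equation}\label{Ideal}
L=\{x\in A\mid (1,x)\in[S]_{\B}\}.
\end{equation}
Thus $L$ is the image of the ideal $[S]_{\B}\cap(\{1\}\times K)$ under the
second projection $S\to A$, which is surjective.

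It is clear from the formula defining $L$ that a morphism $(A,K)\to(A',K')$
maps $L$ into $L'=L(A',K')$, and that a double extension maps $L$ onto $L'$.
Hence $(A/L,K/L)$ is central, and it is the reflection of $(A,K)$ into the
central extensions.

\subsection{Trivial, normal and central double extensions}

A double extension $f$ is \defn{trivial} when the square
\[
\xymatrix{(A,K) \ar[r]^-{f} \ar[d] & (A',K') \ar[d]\\
(A/L,K/L) \ar[r] & (A'/L',K'/L')}
\]
is a pullback. It is \defn{central}, or a \defn{covering}, when its pullback
along some double extension is trivial, and \defn{normal} when its pullback
along itself is trivial.

\begin{proposition}\label{Trivial}
A double extension $f\colon(A,K)\to(A',K')$ is trivial if and only if it is
injective on $L(A,K)$.
\end{proposition}
\begin{proof}
Consider the comparison map $A\to A/L\times_{A'/L'}A'$. As $L\subseteq K$, the
inverse image of the distinguished ideal of the pullback is $K$. So $f$ is
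trivial exactly when this map is bijective. This means that $f$ maps each coset
$aL$ bijectively onto $f(a)L'$, or equivalently that the surjection $L\to L'$
is injective.
\end{proof}

\section{The commutator in terms of coverings}\label{S-Theorem}

Let $M$ and $N$ be ideals of an algebra in $\A$, and put $X=M\cdot N$. The
square of quotient maps
\begin{equation}\label{Square}
\vcenter{\xymatrix{X \ar[r]^-{q} \ar[d] & X/M \ar[d]\\
X/N \ar[r] & 0}}
\end{equation}
is the morphism $q\colon(X,N)\to(X/M,X/M)$. It is a double extension because
$q(N)=X/M$.

\begin{theorem}[{\cite[Theorem~3.1]{EVdL}}]\label{Main}
For any variety of $\Omega$-groups $\A$, any subvariety $\B$ and any ideals $M$
and $N$ of an algebra in $\A$, the double extension~\eqref{Square} is central
with respect to $\B$ if and only if $[M,N]_{\B}=0$. In that case it is normal.
\end{theorem}
\begin{proof}
Suppose that the pullback $(P,K)\to(E,H)$ of $q$ along a double extension
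$g\colon(E,H)\to(X/M,X/M)$ is trivial. Given $w$, $\vm$, $\vn$ and $\vn'$ as
in~\eqref{Key}, choose $\vh\in H$ with $g(\vh)=q(\vn)=q(\vn')$. Then
$(\one,\vm)\in P$ and $(\vh,\vn)$, $(\vh,\vn')\in K$, so $L(P,K)$ contains both
\begin{align*}
w(\one,\vm)^{-1}\,w(\vh,\vm\vn')&=\bigl(w(\vh),\;w(\vm)^{-1}w(\vm\vn')\bigr),\\
w(\one,\one)^{-1}\,w(\vh,\vn)&=\bigl(w(\vh),\;w(\vn)\bigr).
\end{align*}
These elements have the same first coordinate, so they are equal by
Proposition~\ref{Trivial}. This is~\eqref{Key}.

Conversely, assume~\eqref{Key}. The pullback of $q$ along itself is the first
projection $(P,K)\to(X,N)$, where now $P\subseteq X\times X$ is congruence
modulo $M$ and $K=P\cap(N\times N)$. Since $X=M\cdot N$, we have
$P=(M\times M)\cdot K$. Every element of $L(P,K)$ therefore has the form
\begin{equation}\label{Cancel}
w(\vm\vk)^{-1}\,w(\vm\vk')=w(\vk)^{-1}\,w(\vk')
\end{equation}
with $w\in W$, $\vm\in M\times M$ and $\vk$, $\vk'\in K$; the equality comes
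from applying~\eqref{Key} in each coordinate and cancelling $w(\vm)$. The case
$\vm=\one$ of~\eqref{Key} says that $w(\vk)$ and $w(\vk')$ lie on the diagonal
of $X\times X$. Hence so does all of $L(P,K)$, and the first projection is
injective on it. By Proposition~\ref{Trivial}, $q$ is normal, and in particular
central.
\end{proof}

\section{Example: loops}\label{S-Loops}

Loops are not $\Omega$-groups. In \cite[Section~4]{EVdL} they are treated
separately, relative to the subvariety of groups. The proof above needs
associativity only for the cancellation in~\eqref{Cancel}, and this can be
avoided.

\begin{proposition}
Let $\B$ be any variety of loops, and let $M$ and $N$ be normal subloops of a
loop. The double extension~\eqref{Square} is central with respect to $\B$ if
and only if \eqref{Key} holds.
\end{proposition}
\begin{proof}
In a loop, congruence classes are cosets of normal subloops, surjective images
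of normal subloops are normal, and the join of $M$ and $N$ is $M\cdot N$. Since
loops form a semi-abelian variety, the one-dimensional coverings are still the
extensions $(A,K)$ with $w(\va\vk)=w(\va)$ for all $w\in W$, $\va\in A$ and
$\vk\in K$ \cite[Theorem~2.1]{BG}. So, reading $x^{-1}y$ as the left quotient
$x\backslash y$, every step of Sections~\ref{S-Extensions} and~\ref{S-Theorem}
other than~\eqref{Cancel} is unchanged.

To replace that step, use~\eqref{Ideal} to write an element of $L(P,K)$ as
$w(\vm\vk')$ with $w(\vm\vk)=1$. By~\eqref{Key}, $w(\vm)w(\vk)=1$. As $w(\vk)$
and $w(\vk')$ lie in the diagonal subloop, so do $w(\vm)=1/w(\vk)$ and
$w(\vm\vk')=w(\vm)w(\vk')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
D.~Bourn and M.~Gran, \emph{Central extensions in semi-abelian categories},
J.~Pure Appl. Algebra \textbf{175} (2002), 31--44.

\bibitem{Ev}
T.~Everaert, \emph{Relative commutator theory in varieties of
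$\Omega$-groups}, J.~Pure Appl. Algebra \textbf{210} (2007), 1--10.
arXiv:math/0605305.

\bibitem{EvHopf}
T.~Everaert, \emph{Higher central extensions and Hopf formulae}, J.~Algebra
\textbf{324} (2010), 1771--1789. arXiv:0902.1272.

\bibitem{EGVdL}
T.~Everaert, M.~Gran and T.~Van der Linden, \emph{Higher Hopf formulae for
homology via Galois Theory}, Adv. Math. \textbf{217} (2008), 2231--2267.
arXiv:math/0701815.

\bibitem{EVdL}
T.~Everaert and T.~Van der Linden, \emph{Galois theory and commutators},
Algebra Universalis \textbf{65} (2011), 161--177. arXiv:1104.0518.

\bibitem{EVdL2}
T.~Everaert and T.~Van der Linden, \emph{Relative commutator theory in
semi-abelian categories}, J.~Pure Appl. Algebra \textbf{216} (2012),
1791--1806. arXiv:1108.3909.

\bibitem{Fr}
A.~Fr\"ohlich, \emph{Baer-invariants of algebras}, Trans. Amer. Math. Soc.
\textbf{109} (1963), 221--244.

\bibitem{GR}
M.~Gran and V.~Rossi, \emph{Galois theory and double central extensions},
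Homology Homotopy Appl. \textbf{6} (2004), 283--298.

\bibitem{Hig}
P.~J. Higgins, \emph{Groups with multiple operators}, Proc. London Math. Soc.
(3) \textbf{6} (1956), 366--416.

\bibitem{Jan}
G.~Janelidze, \emph{What is a double central extension? (The question was asked
by Ronald Brown)}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{32} (1991),
191--201.

\bibitem{JK}
G.~Janelidze and G.~M. Kelly, \emph{Galois theory and a general notion of
central extension}, J.~Pure Appl. Algebra \textbf{97} (1994), 135--161.

\bibitem{Lue}
A.~S.-T. Lue, \emph{Baer-invariants and extensions relative to a variety},
Proc. Cambridge Philos. Soc. \textbf{63} (1967), 569--578.

\end{thebibliography}

\end{document}
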